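\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Limiting Derivatives for the True Sampling Distribution\\ of Posterior Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian studies can be designed with few simulations if the quantiles of the logit of a posterior probability are nearly linear in the sample size. Hagar and Stevens supported this strategy by finding a limiting derivative for a normal proxy. We prove the corresponding result for the true sampling distribution. When the relevant log-likelihood ratios are nonlattice, the change in each quantile caused by one more observation converges to a difference of Kullback--Leibler divergences. In general, the limiting error is at most a lattice span, and this bound is attained. The model may be misspecified, nonsmooth or infinite-dimensional, and its best-fitting parameters need not be unique. We require two moments, and no smaller number suffices. Under further conditions, the result extends to nondegenerate design priors. It yields guarantees for binary search and for interpolation between two sample sizes, and we verify its conditions for two clinical examples.
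\end{abstract}

\section{Introduction}

A Bayesian study often concludes in favour of a hypothesis $H_1$ when its posterior probability reaches a critical value. Power and the type I error rate are then features of the sampling distribution of that probability. This distribution is usually estimated by simulation \citep{wang}, which is expensive if it must be repeated at many sample sizes $n$.

\citet{hs} proposed simulating at two sample sizes and joining corresponding quantiles of the logits by straight lines. Their Theorem 1 concerns $H_1:\theta\in(\delta_L,\delta_U)$ and a proxy in which both the posterior and the maximum likelihood estimator are exactly normal. With $a(\delta)=(\delta-\theta)\mathcal I(\theta)^{1/2}$ and a fixed standard normal deviate $z$, it states that
\begin{equation}\label{eq:hs}
\lim_{n\to\infty}\frac{d}{dn}\operatorname{logit}\big[\Phi\{a(\delta_U)\sqrt n-z\}-\Phi\{a(\delta_L)\sqrt n-z\}\big]=\pm\tfrac12\min\{a(\delta_L)^2,a(\delta_U)^2\},
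\end{equation}
where the sign is positive under $H_1$. The proxy has since been adapted to other designs, including those with clustered data \citep{hg}. The method itself, however, is applied to quantiles of the true sampling distribution, and its theorem does not address them.

Much is known about the size of the true logit. After division by $n$, it converges to a difference of Kullback--Leibler (KL) divergences in great generality \citep{berk,walker,bb,shalizi,cmb}. \citet{dh} approximate posterior probabilities of half-spaces with small relative error in smooth models. The value of our limit is therefore not new, but laws of large numbers and central limit theorems cannot be differenced in $n$. The logit fluctuates on the scale $\sqrt n$, whereas a derivative describes a change of order one. For two simple hypotheses, the local limit theorem of \citet{stone} provides enough precision. Edgeworth expansions \citep{bg} offer a route for smooth finite-dimensional models, at the price of higher moments and Cram\'er's condition.

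We prove the derivative statement for general models without expanding the posterior or its sampling distribution. The argument uses exchangeability, in the spirit of the ratio limit theorem of \citet{ce}. It also draws on the anticoncentration idea of Littlewood, Offord and \citet{erdos}, and on the link between pivotal observations and thresholds due to \citet{margulis}.

Section \ref{sec:prelim} gives our notation and conditions. Section \ref{sec:main} states the main results and shows that they are sharp. We apply them to sample size determination in Section \ref{sec:design} and to two examples in Section \ref{sec:ex}. Section \ref{sec:disc} discusses their limitations. Proofs of the main results are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Let $W_1,W_2,\dots$ be independent observations from a distribution $P$. Under a fixed treatment allocation, one observation may be a block of patients. The analysis uses a model $f(w;\eta)$, which need not contain $P$, and a proper prior $\Pi$ on a metric space of parameters. The hypotheses $H_1$ and $H_0$ are complementary Borel sets of parameters. We assume that the marginal likelihood is almost surely finite, and write
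\[
l_n=\operatorname{logit}Pr(H_1\mid W_1,\dots,W_n),\qquad Q_n(u)=\sup\{x:P(l_n<x)\le u\}.
\]
Thus $Q_n(u)$ is the largest $u$-quantile of $l_n$. With critical value $\gamma$, power is at least $1-\beta$ exactly when $Q_n(\beta)\ge\operatorname{logit}\gamma$.

We impose two conditions, in which $\|\cdot\|$ is the supremum norm on $T$.
\begin{itemize}
\item[(C1)] There are a compact set $T$ with $\Pi(H_j\cap T)>0$ for $j=0,1$ and a function $f_*$ such that $X(\eta)=\log\{f(W;\eta)/f_*(W)\}$ is continuous on $T$ and $\E\|X\|^2<\infty$.
\item[(C2)] For every $\epsilon>0$ and $j=0,1$, $P\{Pr(\eta\notin T\mid H_j,W_1,\dots,W_n)>\epsilon\}=o(n^{-1/2})$.
\end{itemize}
Condition (C2) is vacuous if $T$ is the whole parameter space. Appendix \ref{app:cond} verifies both conditions for concave log-likelihoods on noncompact spaces. Some condition beyond regularity at the true parameter is unavoidable, since $l_n$ depends on the model and prior under the false hypothesis.

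Let $\Pi_j$ be the restriction of $\Pi$ to $H_j\cap T$, let $T_j$ be its support, and let $\mu=\E X$. Define
\[
M_j=\operatorname*{arg\,max}_{T_j}\mu,\qquad \kappa=\max_{T_1}\mu-\max_{T_0}\mu .
\]
When the divergences are finite, $\kappa=\min_{T_0}\mathrm{KL}(P\|f_\eta)-\min_{T_1}\mathrm{KL}(P\|f_\eta)$. The \emph{span} of a real random variable is the largest $d>0$ such that it lies in a translate of $d\Z$ almost surely. The span is $0$ for a nonlattice variable and $\infty$ for a constant. We set
\[
h=\sup_{a\in M_1,\ b\in M_0}\operatorname{span}\Big(\log\frac{f(W;a)}{f(W;b)}\Big).
\]

\section{Limiting Derivatives Without a Proxy}\label{sec:main}

\begin{theorem}\label{thm1}
Assume (C1) and (C2). For every $\epsilon>0$ and $u_0\in(0,1/2)$, there is an $N$ such that
\begin{equation}\label{eq:main}
|Q_{n'}(u)-Q_n(u)-\kappa(n'-n)|\le h+\epsilon(n'-n)
\end{equation}
for all $n'>n\ge N$ and $u\in[u_0,1-u_0]$. In particular, if $h=0$, then uniformly for such $u$,
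\[
\lim_{n\to\infty}\{Q_{n+1}(u)-Q_n(u)\}=\kappa .
\]
\end{theorem}

We prove Theorem \ref{thm1} in Appendix \ref{app:thm1}. It shows that the line through two true quantiles has the correct limiting slope when $h=0$, however close the two sample sizes are. When $0<h<\infty$, it suffices that $n'-n\to\infty$, arbitrarily slowly. The sets $M_j$ are unrestricted. This covers the midpoint of an equivalence test, where two null parameters fit equally well, and also continua of ties. In a normal location model with known variance and a prior of full support, $\kappa$ is the limit in \eqref{eq:hs}. In other models the two generally differ.

If $\theta$ is an endpoint of the interval, then $h=\infty$ and \eqref{eq:main} is vacuous. In the regular setting of \citet{hs}, the posterior probability is then asymptotically uniform by the Bernstein--von Mises theorem \citep{vdv}. Hence $Q_n(u)\to\operatorname{logit}u$, and the increments converge to $\kappa=0$. The next result, proved in Appendix \ref{app:sharp}, shows that this can fail without regularity. It also shows that neither the constant $h$ nor the moment exponent can be lowered.

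\begin{proposition}\label{prop:sharp}
There are correctly specified models with the following properties.
\begin{itemize}
\item[(a)] Conditions (C1) and (C2) hold, $h$ is any prescribed positive number, $Q_{n+1}(u)-Q_n(u)$ does not converge for any $u$, and $\limsup_n|Q_{n+2}(u)-Q_n(u)-2\kappa|=h$ for $u\ne1/2$.
\item[(b)] There are two parameter values, $h=0$, $\E\|X\|^q<\infty$ for all $q<2$, and $Q_{n+1}(u)-Q_n(u)$ is unbounded for every $u$.
\item[(c)] Conditions (C1) and (C2) hold, $h=\infty$, and $Q_{n+1}(u)-Q_n(u)$ is unbounded for every $u$.
\end{itemize}
\end{proposition}

Like \eqref{eq:hs}, Theorem \ref{thm1} fixes the data generation process. Designs based on assurance first draw $\omega$ from a design prior $\Psi$ and then sample from $P_\omega$. Let $Q_n^\Psi(u)$ be the quantile of $l_n$ under this mixture, and let $\kappa(\omega)$ and $h(\omega)$ correspond to $P_\omega$.

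\begin{theorem}\label{thm2}
Fix $u\in(0,1)$ and assume (D1)--(D4) of Appendix \ref{app:cond}. Let $\kappa_u$ be the $u$-quantile of $\kappa(\omega)$ under $\Psi$, and let $h_u=\sup\{h(\omega):\kappa(\omega)=\kappa_u\}$. For every $\epsilon>0$, there is an $N$ such that
\[
|Q^\Psi_{n'}(u)-Q^\Psi_n(u)-\kappa_u(n'-n)|\le h_u+\epsilon(n'-n)\qquad\text{for all }n'>n\ge N .
\]
\end{theorem}

The proof is in Appendix \ref{app:thm2}. For nondegenerate design priors, \citet{hs} group the simulations by the value of the estimand before fitting lines. Theorem \ref{thm2} shows that the quantiles of the ungrouped mixture already have limiting derivatives when $h_u=0$.

\section{Consequences for Sample Size Determination}\label{sec:design}

Binary search presumes that a design with enough power retains it as $n$ grows. This is known to fail for discrete data \citep{cl}. Our results bound the extent of the failure, and they also control the error from interpolation. Below, $Q_n$, $s$ and $h$ denote the $\beta$-quantile, slope and span from either theorem.

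\begin{corollary}\label{cor}
Suppose that $s>0$. Take $\epsilon\in(0,s)$ and the corresponding $N$, and let $c=\operatorname{logit}\gamma$.
\begin{itemize}
\item[(a)] If power is at least $1-\beta$ at some $n\ge N$, the same holds at every $n'\ge n+h/(s-\epsilon)$.
\item[(b)] Let $h=0$ and $c>Q_N$. Let $\bar n>N$ be the point where the piecewise linear interpolant of $(Q_n)_{n\ge N}$ equals $c$, so that $\lceil\bar n\rceil$ is the smallest adequate sample size beyond $N$. For distinct $n_0,n_1\ge N$, the line through $(n_0,Q_{n_0})$ and $(n_1,Q_{n_1})$ equals $c$ at a point $\hat n$ with
\[
|\hat n-\bar n|\le\frac{2\epsilon}{s-\epsilon}\,|n_1-\bar n| .
\]
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from $Q_{n'}-Q_n\ge(s-\epsilon)(n'-n)-h$. In (b), every chord of the interpolant has slope in $[s-\epsilon,s+\epsilon]$. Hence $c-Q_{n_1}=\tilde s(\bar n-n_1)=\hat s(\hat n-n_1)$ with $\tilde s$ and $\hat s$ in that interval, and $\hat n-\bar n=(\tilde s/\hat s-1)(\bar n-n_1)$.
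\end{proof}

Interpolation therefore multiplies the error in $n_1$ by a factor that vanishes for large samples. The same calculation with the slope $s_0$ from \eqref{eq:hs} in place of $\hat s$ gives the limiting factor $|s/s_0-1|$. Thus, the empirically estimated slopes of \citet{hs} correct a discrepancy that persists as $n\to\infty$.

\section{Examples}\label{sec:ex}

We revisit the two semaglutide examples of \citet{hs}. One observation is a block of two treated patients and one control. The treatment indicator is $x_1$, and the covariate $x_2$ has the same normal distribution in both groups.

\subsection{Example 1}

The model is a logistic regression with linear predictor $\beta_0+\beta_1x_1+\beta_2x_2$, and $H_1:\beta_1<\log2$. The prior is normal, and the data are generated with coefficients $(-2.71,\log1.25,0.25)$. The log-likelihood is concave and square integrable. Its expectation is strictly concave with a maximum at the truth, so Lemma \ref{lem:concave} gives (C1) and (C2).

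The set $M_1$ contains only the true value, and $M_0$ is a different point. If their log-likelihood ratio were lattice, continuity would make it constant in $x_2$ for each group and each outcome. Comparing the two outcomes forces equal values of $\beta_2$. Letting $x_2\to-\infty$ then forces equal intercepts in each group, a contradiction. Hence $h=0$, and the increments of every quantile converge although the outcome is binary.

\subsection{Example 2}

The model is a normal linear regression with the same form of predictor, a normal-inverse-gamma prior, and $H_1:\beta_1>5$. The design prior takes $\omega=\beta_1\sim\mathcal U(9,12)$ and $\sigma=10.07$. Minimizing the KL divergence of one block over $H_0$ gives
\[
\kappa(\omega)=\tfrac32\log\{1+\tfrac29(\omega-5)^2/\sigma^2\}.
\]
Conditions (D1) and (D4) are immediate. The log-likelihood is concave in $(\beta_0,\beta_1,\beta_2,1)/\sigma$, and Lemma \ref{lem:concave} gives (D2) with $T$ a large box in those coordinates. For (D3), note that $X$ lies in a finite-dimensional space. Moreover, $\mu_\omega$ is uniformly Lipschitz, each $T_j$ is a convex body, and the prior density is bounded below on $T$. The prior mass in (D3) is therefore at least a constant times $r^4$.

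Each relevant log-likelihood ratio is a nonconstant continuous function of a normal vector, so $h_u=0$. Theorem \ref{thm2} yields
\[
Q^\Psi_{n+1}(u)-Q^\Psi_n(u)\longrightarrow\tfrac32\log\{1+\tfrac29(4+3u)^2/\sigma^2\}.
\]
At $u=0.2$, this is $0.0680$ per block. The proxy slope at the same effect size is $0.0696$.

\section{Discussion}\label{sec:disc}

We have established the limiting derivative for the quantiles that simulation-based design actually uses, and identified how lattices, heavy tails and degenerate likelihood ratios can destroy it. Theorem \ref{thm1} requires no derivatives of the model and no prior density. Its proof never uses that $f$ integrates to one, so it also applies to posteriors built from loss functions.

Our results have limitations. The proof uses compactness and gives no explicit value of $N$. As in \eqref{eq:hs}, the effect size is fixed while $n$ grows. Corollary \ref{cor} concerns exact quantiles, so Monte Carlo error must be assessed separately. We have not shown that the additional conditions for Theorem \ref{thm2} are necessary.

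\appendix
\numberwithin{equation}{section}

\section{Conditions}\label{app:cond}

In the appendices, $c$ and $C$ are positive constants that may change between appearances. We write $X_i$ for the copy of $X$ computed from $W_i$, and $S_n=X_1+\dots+X_n$.

\subsection{Conditions for Theorem \ref{thm2}}

\begin{itemize}
\item[(D1)] The design prior lives on a compact convex set $\Omega\subset\R^p$ with nonempty interior, and its density is bounded above and away from zero there. The map $\omega\mapsto P_\omega$ is Lipschitz in Hellinger distance.
\item[(D2)] Conditions (C1) and (C2) hold for all $P_\omega$ with the same $T$ and $f_*$. The variable $\|X\|^2$ is uniformly integrable over $\omega$, and the probability in (C2) is uniformly $o(1/n)$.
\item[(D3)] Uniformly in $\omega$, $\E_\omega\|S_n-n\mu_\omega\|^2\le Cn$ and $\Pi_j\{\mu_\omega\ge\max_{T_j}\mu_\omega-r\}\ge e^{-C/r}$ for $0<r\le1$.
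\item[(D4)] Under $\Psi$, $\kappa(\omega)$ has a bounded density in a neighbourhood of $\kappa_u$.
\end{itemize}
By (D1) and (D2), $\mu_\omega$ and $\kappa(\omega)$ are continuous in $\omega$. The law of $\kappa(\omega)$ therefore has an interval as its support, and $\kappa_u$ is unique.

\subsection{Concave Log-Likelihoods}

\begin{lemma}\label{lem:concave}
Let $\log f(w;\cdot)$ be finite and concave on an open convex subset of $\R^d$. Suppose that $\log f(W;\eta)$ is square integrable for each $\eta$ and that its mean $\mu$ has compact superlevel sets. If both hypotheses have positive prior probability, then (C1) and (C2) hold for every sufficiently large compact $T$. If these assumptions hold for all $P_\omega$, with each $\{\log f(W;\eta)\}^2$ uniformly integrable, then (D1) implies (D2).
\end{lemma}

\begin{proof}
On a compact set, a concave function is bounded in absolute value by a constant times its largest absolute value at finitely many fixed points. This gives the moment conditions with $f_*=1$.

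Choose $z$ with $\Pi(H_j\cap\{\mu\ge z+3\})>0$ for both $j$, and let $T=\{\mu\ge z\}$. Suppose that $\|S_n-n\mu\|\le n$. Then $S_n\ge n(z+2)$ on $\{\mu\ge z+3\}$, while $S_n\le n(z+1)$ on the boundary of $T$. By concavity, the latter bound also holds outside $T$. Both conditional posteriors thus give mass $O(e^{-n})$ to the complement of $T$.

By Lemma \ref{lem:lln} below, the exceptional event has probability $o(1/n)$. For a family $P_\omega$, this holds uniformly in a neighbourhood of each $\omega$. Cover $\Omega$ by finitely many such neighbourhoods, and note that enlarging $T$ preserves (C2).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{app:thm1}

We may assume that $h<\infty$. The idea is to magnify the joint law of the logit and the two conditional posteriors near a quantile. Exchangeability makes the limiting measure translation invariant. This lets us compute how much probability crosses the quantile when observations are added.

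Let $\mathcal C$ be the separable Banach space of continuous functions on $T$. For $v\in\mathcal C$, put
\[
L(v)=\log\int e^v\,d\Pi_1-\log\int e^v\,d\Pi_0,\qquad\text{so that}\qquad|L(v)-L(v')|\le2\|v-v'\|.
\]
Write $L_n=L(S_n)$, and let $\pi_{j,n}$ be the probability measure proportional to $e^{S_n}\Pi_j$. By (C2),
\begin{equation}\label{eq:trunc}
P(|l_n-L_n|>\epsilon)=o(n^{-1/2})\qquad\text{for all }\epsilon>0.
\end{equation}

To prepare for Theorem \ref{thm2}, we let the data distribution depend on $n$. An \emph{array} is a sequence $P_n\to P$ in total variation under which $\|X\|^2$ is uniformly integrable. The index $n$ may range over any infinite set of integers. In row $n$, the $X_i$ are independent under $P_n$, and $\Pr$ and $\E$ refer to that row. The objects $\mu$, $M_j$, $\kappa$ and $h$ refer to $P$, as does the support $\Sigma\subset\mathcal C$ of $X$. Relabelling the rows transfers results about $S_n$ to $S_{n-1}$. Theorem \ref{thm1} needs only $P_n=P$.

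We use two elementary facts about arrays.
\begin{itemize}
\item[(F1)] If $|\phi_n(v)|\le C(1+\|v\|)$, the means of $\phi_n(X)$ under $P_n$ and $P$ differ by $o(1)$. The same holds for functions of any fixed number of observations. Also, $\E X\to\mu$ in norm.
\item[(F2)] For each $\delta>0$, there is a finite partition of $\mathcal C$ into cells of positive $P$-probability, and a $\mathcal C$-valued function $X^\circ$ of the cell containing $X$, such that $\E\|X-X^\circ\|^2\le\delta^2$ for large $n$.
\end{itemize}

\subsection{Probability Near a Fixed Level}

\begin{lemma}\label{lem:lln}
For every $\epsilon>0$, $\Pr(\|S_n-n\mu\|>\epsilon n)=o(1/n)$. If $O\supset M_j$ is open and $\epsilon$ is small, then $\pi_{j,n}(O^c)\le Ce^{-\epsilon n}$ whenever $\|S_n-n\mu\|\le\epsilon n$.
\end{lemma}

\begin{proof}
Use (F2) with $\delta<\epsilon/8$. For large $n$, $\|\E X^\circ-\mu\|\le\epsilon/4$. Since $X^\circ$ takes finitely many values, $\|\sum_i(X_i^\circ-\E X^\circ)\|$ exceeds $\epsilon n/4$ with exponentially small probability. By Chebyshev's inequality, $\sum_i\|X_i-X_i^\circ\|$ exceeds $\epsilon n/2$ with probability at most $8\delta^2/(\epsilon^2n)$. As $\delta$ is arbitrary, the first claim follows.

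For small $\epsilon$, we have $\mu\le\max_{T_j}\mu-4\epsilon$ on $T_j\setminus O$. The set where $\mu>\max_{T_j}\mu-\epsilon$ has positive $\Pi_j$-mass. Comparing the integrals of $e^{S_n}$ over these two sets proves the second claim.
\end{proof}

\begin{lemma}\label{lem:lo}
Let $r\in\{1,2\}$, and suppose that $(X(a_i)-X(a_0))_{i=1}^r$ has a nonsingular covariance matrix under $P$, where $a_0,\dots,a_r\in T$. There are open sets $U_i\ni a_i$ such that, for large $n$,
\[
\Pr\Big\{\max_{1\le i\le r}\Big|\log\int e^{S_{n'}}d\nu_i-\log\int e^{S_{n'}}d\nu_0-z_i\Big|\le1\Big\}\le Cn^{-r/2}
\]
uniformly over $n'\ge n/3$, $z\in\R^r$, and nonzero finite measures $\nu_i$ on $U_i$.
\end{lemma}

\begin{proof}
Put $\Gamma v=(v(a_i)-v(a_0))_{i=1}^r$. Choose $v_0,\dots,v_r\in\Sigma$ with affinely independent images under $\Gamma$. For some $\delta>0$ and all $e\in\R^r$,
\[
\Big|\sum_{q=1}^re_q\Gamma(v_q-v_0)\Big|_\infty\ge5\delta|e|_1 .
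\]
Choose disjoint balls $A_q$ centred at $v_q$ and open sets $U_i\ni a_i$ such that $|v(\eta)-v_q(a_i)|\le\delta$ for $v\in A_q$ and $\eta\in U_i$.

Generate the sample by drawing the numbers $N_q$ of observations in the balls $A_q$, and then taking the first $N_q$ terms of an independent infinite sequence drawn from $X$ given $X\in A_q$. Condition on these sequences, on $K=N_0+\dots+N_r$, and on the observations outside the balls. The vector of differences of logarithms is then a function of $(N_1,\dots,N_r)$.

Changing these counts by $e$ adds or removes at most $2|e|_1$ observations. On $U_i$, the change in $S_{n'}$ is therefore within $2\delta|e|_1$ of the constant $\sum_qe_q(v_q-v_0)(a_i)$. The vector thus moves by at least $\delta|e|_1$ in the maximum norm, so only a bounded number of count vectors produce the event. Each has multinomial probability at most $CK^{-r/2}$, and $K\ge cn$ except with exponentially small probability.
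\end{proof}

\begin{lemma}\label{lem:anti}
There is an $\epsilon_0>0$ such that, for large $n$, all $x$, and every event $A$ determined by a fixed set of at most $2n/3$ of the observations,
\[
\Pr(A,\ \|S_n-n\mu\|\le\epsilon_0n,\ |L_n-x|\le1)\le Cn^{-1/2}\Pr(A).
\]
Consequently, $\Pr(L_n\in I)\le C(1+|I|)n^{-1/2}$ for every interval $I$.
\end{lemma}

\begin{proof}
Since $h<\infty$, Lemma \ref{lem:lo} applies with $r=1$ to every pair in $M_1\times M_0$. Finitely many of the resulting open rectangles $U\times U'$, say $K$, cover this compact set. Their union contains a product of neighbourhoods of $M_1$ and $M_0$.

If $\|S_n-n\mu\|\le\epsilon_0n$ with $\epsilon_0$ small, Lemma \ref{lem:lln} gives $\pi_{1,n}(U)\pi_{0,n}(U')\ge1/(2K)$ for one of the rectangles. Then $L_n$ is within $\log(2K)$ of
\[
\log\int_Ue^{S_n}d\Pi_1-\log\int_{U'}e^{S_n}d\Pi_0 .
\]
Condition on the observations determining $A$, and absorb their likelihood into the two measures. Apply Lemma \ref{lem:lo} to the remaining observations and sum over the rectangles. The last claim follows with Lemma \ref{lem:lln}.
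\end{proof}

The next lemma gives the complementary lower bound. We call $(x_n)$ \emph{central} if $\Pr(L_n\le x_n)$ stays bounded away from $0$ and $1$. By Lemma \ref{lem:anti}, adding a constant preserves centrality.

\begin{lemma}\label{lem:pivot}
If $(x_n)$ is central and $X_n'$ is an independent copy of $X_n$, then for large $n$,
\[
\Pr\{L(S_{n-1}+X_n)\le x_n<L(S_{n-1}+X_n')\}\ge cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\chi=\I\{L_n\le x_n\}$, so that $\Var\chi\ge2c_0$ for some $c_0>0$. Take the cells $A_0,\dots,A_J$ from (F2). Obtain $\tilde L_n$ and $\tilde\chi$ by redrawing every observation independently within its cell.

The inequality of \citet{es} bounds the variance of a function of independent variables by half the sum of its mean squared changes when one variable is redrawn. Applied conditionally on the cell labels, it gives $\E(L_n-\tilde L_n)^2\le16n\delta^2$. By Lemma \ref{lem:anti}, for large $n$,
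\[
\Pr(\chi\ne\tilde\chi)\le\Pr(|L_n-x_n|\le\sqrt{\delta n})+16\delta\le C\sqrt\delta,
\]
where $C$ does not depend on $\delta<1$. By symmetry, the conditional mean of $\chi$ given the labels is a function $\psi(\mathbf N)$ of the cell counts $\mathbf N=(N_1,\dots,N_J)$. Fix $\delta$ so small that
\[
\Var\psi(\mathbf N)=\Var\chi-\tfrac12\Pr(\chi\ne\tilde\chi)\ge c_0 .
\]

Choose a lattice box $\mathcal B$ around $\E\mathbf N$, with sides of order $\sqrt n$, such that $\Pr(\mathbf N\notin\mathcal B)\le c_0/2$. By Stirling's formula, each point of $\mathcal B$ has probability between $cn^{-J/2}$ and $Cn^{-J/2}$. For an independent copy $\mathbf N^*$,
\[
\E\big[|\psi(\mathbf N)-\psi(\mathbf N^*)|\,\I\{\mathbf N,\mathbf N^*\in\mathcal B\}\big]\ge2\Var\psi(\mathbf N)-c_0\ge c_0 .
\]
Join each pair of points of $\mathcal B$ by changing the coordinates in order, one unit at a time. Each edge is used by $O(n^{(J+1)/2})$ pairs. Writing $|\nabla\psi|$ for the absolute change along an edge, we obtain
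\[
c_0\le Cn^{(1-J)/2}\sum_{\text{edges}}|\nabla\psi| .
\]

Let $\chi'$ and $\mathbf N'$ result from replacing $X_n$ by $X_n'$. Given $\mathbf N\in\mathcal B$, this replacement moves an observation from $A_0$ to $A_q$ with probability $(N_0/n)\Pr(X\in A_q)\ge c$. Conditioning on all the labels therefore gives
\[
\Pr(\chi\ne\chi')\ge\E|\psi(\mathbf N)-\psi(\mathbf N')|\ge cn^{-J/2}\sum_{\text{edges}}|\nabla\psi|\ge cn^{-1/2}.
\]
By symmetry, the event in the lemma has half this probability.
\end{proof}

\subsection{The Local Limit}

Let $\mathcal E$ be the set of states $\xi=(\pi_1,\pi_0,t)$, where $\pi_j$ is a probability measure on $T_j$ and $t=t(\xi)\in\R$. We use the weak topology on measures, so $\{|t|\le R\}$ is compact. The additive group $\mathcal C$ acts continuously on $\mathcal E$ by Bayesian updating:
\[
\tau_v\xi=\Big(\frac{e^v\pi_1}{\pi_1(e^v)},\ \frac{e^v\pi_0}{\pi_0(e^v)},\ t+\log\frac{\pi_1(e^v)}{\pi_0(e^v)}\Big),\qquad|t(\tau_v\xi)-t(\xi)|\le2\|v\|.
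\]
Here $\pi(\phi)$ denotes $\int\phi\,d\pi$. The set $D(\xi)=\supp\pi_1\cup\supp\pi_0$ is unchanged by this action. Call $\xi$ \emph{flat} if $\pi_j(M_j)=1$ for both $j$ and no three points of $D(\xi)$ satisfy the hypothesis of Lemma \ref{lem:lo} with $r=2$. The flat states form a closed invariant set.

Fix any real sequence $(x_n)$, and in row $n$ put $\xi_i=(\pi_{1,i},\pi_{0,i},L_i-x_n)$. Let $m_n$ and $m_n^-$ be $\sqrt n$ times the laws of $\xi_n$ and $\xi_{n-1}$. By Lemma \ref{lem:anti}, they give $\{t\in I\}$ mass at most $C(1+|I|)$. Every subsequence thus has a further subsequence along which they converge vaguely. The limits $m$ and $m^-$ satisfy a bound of the same form.

\begin{lemma}\label{lem:limit}
For every $v\in\Sigma$, $m$ is the image of $m^-$ under $\tau_v$. Hence $m$ is invariant under $\tau_g$ for all $g\in\Sigma-\Sigma$. Moreover, $m$-almost every state is flat.
\end{lemma}

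\begin{proof}
Let $\phi$ be continuous with compact support, and let $A$ be a ball in $\mathcal C$. Let $\hat p$ be the proportion of $X_1,\dots,X_n$ in $A$. As $\xi_n$ is a symmetric function of the observations,
\[
\E[\phi(\xi_n)\I\{X_n\in A\}]=\E[\phi(\xi_n)\hat p]=\Pr(X\in A)\,\E\phi(\xi_n)+O(n^{-3/4}).
\]
The error bound follows from the Cauchy--Schwarz inequality, since $\E\phi(\xi_n)^2=O(n^{-1/2})$ and $\Var\hat p\le1/n$. Multiply by $\sqrt n$ and use $\xi_n=\tau_{X_n}\xi_{n-1}$. By (F1) and dominated convergence,
\[
\E_P[m^-(\phi\circ\tau_X)\I\{X\in A\}]=P(X\in A)\,m(\phi).
\]
The function $v\mapsto m^-(\phi\circ\tau_v)$ is continuous. Shrinking $A$ to a point of $\Sigma$ proves the first claim.

Lemma \ref{lem:lln} shows that $\pi_j(M_j)=1$ almost everywhere. Now suppose that a state has points $a_i\in\supp\pi_{j_i}$, $i=0,1,2$, as in Lemma \ref{lem:lo}, with corresponding sets $U_i$. For suitable $\delta$ and $R$, it lies in the open set
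\[
\{\pi_{j_i}(U_i)>\delta\text{ for }i=0,1,2,\ |t|<R\}.
\]
When $\xi_n$ is in this set, each difference between the three numbers $\log\int_{U_i}e^{S_n}d\Pi_{j_i}$ is within a constant of a specified one of $0$, $x_n$ and $-x_n$. By Lemma \ref{lem:lo}, the set has $m_n$-mass $O(n^{-1/2})$. The state is therefore outside the support of $m$.
\end{proof}

\subsection{Probability Crossing a Level}

\begin{proposition}\label{prop:flux}
Fix $k\ge1$ and $y>h$. For any array and any $(x_n)$, let
\[
\Delta_n=\sqrt n\,\{\Pr(L_{n+k}<x_n+k\kappa+y)-\Pr(L_n\le x_n)\}.
\]
Then $\liminf\Delta_n\ge0$. If $(x_n)$ is central, then $\liminf\Delta_n>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: passage to the limit.} Take a subsequence that attains the lower limit and along which Lemma \ref{lem:limit} applies. With $Y=X_{n+1}+\dots+X_{n+k}$, we have $\Delta_n=\E\,m_n(I_Y)$, where
\[
I_v(\xi)=\I\{t(\tau_v\xi)<k\kappa+y\}-\I\{t(\xi)\le0\}.
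\]
This function is bounded and lower semicontinuous, and it vanishes when $|t|>C+2\|v\|$. Thus $\liminf m_n(I_v)\ge m(I_v)$ and $m_n(|I_v|)\le C(1+\|v\|)$. On flat states, $\tau_{k\mu}$ simply adds $k\kappa$ to $t$. By (F1) and Fatou's lemma,
\begin{equation}\label{eq:flux}
\liminf\Delta_n\ge\E_P\int\big[\I\{t(\tau_{Y-k\mu}\xi)<y\}-\I\{t(\xi)\le0\}\big]\,m(d\xi).
\end{equation}
The integral is absolutely convergent.

\emph{Step 2: each flat state moves along a line.} Let $g_1,g_2,\dots$ be dense in $\Sigma-\Sigma$, and let $V$ be their closed linear span. Then $X-\mu\in V$ almost surely. Fix a flat $\xi$. Because $h<\infty$, some $g_i$ is nonconstant on $D(\xi)$; let $g=g_\xi$ be the first.

Flatness means that the restrictions of $V$ to $D(\xi)$, modulo constants, form a one-dimensional space. So there is a continuous linear functional $\sigma_\xi$ on $V$ such that $v-\sigma_\xi(v)g$ is constant on $D(\xi)$. It is the regression coefficient of $v$ on $g$ under $(\pi_1+\pi_0)/2$. Both $g_\xi$ and $\sigma_\xi(v)$ are Borel in $\xi$ and depend on it only through $D(\xi)$. Moreover,
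\[
\tau_v\xi=\tau_{\sigma_\xi(v)g}\,\xi\qquad(v\in V).
\]

Let $d=d_\xi$ be the span of $\sigma_\xi(X-\mu)$. The closed group $G_\xi$ generated by the numbers $\sigma_\xi(g_i)$ is $d\Z$ if $d>0$ and $\R$ if $d=0$. For $a\in\supp\pi_1$ and $b\in\supp\pi_0$,
\[
X(a)-X(b)-\kappa=\sigma_\xi(X-\mu)\{g(a)-g(b)\}.
\]
It follows that $g(a)\ne g(b)$ and $d\,|g(a)-g(b)|\le h$.

Put $\lambda_\xi(s)=t(\tau_{sg}\xi)$. Its derivative is an average of such differences $g(a)-g(b)$, so
\begin{equation}\label{eq:lip}
|\lambda_\xi(s)-\lambda_\xi(s')|\le h\qquad\text{whenever }|s-s'|\le d .
\end{equation}
As $s\to\infty$, $\lambda_\xi(s)/s$ tends to $\max_{\supp\pi_1}g-\max_{\supp\pi_0}g\ne0$. The same holds with minima as $s\to-\infty$. Hence $|\lambda_\xi(s)|\to\infty$ in both directions.

\emph{Step 3: decomposition into lines.} The least minimizer of $|\lambda_\xi|$ is a Borel function of $\xi$. Let $\mathcal O$ be the set of flat states for which it is $0$. The map $(o,s)\mapsto\tau_{sg_o}o$ is a Borel isomorphism from $\mathcal O\times\R$ onto the flat states. In these coordinates, $t=\lambda_o(s)$, and $\tau_v$ translates $s$ by $\sigma_o(v)$ for $v\in V$.

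Disintegrate the finite measure $e^{-|t|}m$ over $o$ and multiply back by $e^{|t|}$. This gives $m=\bar m(do)\,m_o(ds)$, with each $m_o$ locally finite. By Lemma \ref{lem:limit} and uniqueness of disintegration, almost every $m_o$ is invariant under all translations by $\sigma_o(g_i)$. It is then invariant under $G_o$.

\emph{Step 4: the contribution of one line.} Fix such an $o$ and drop it from $\lambda$, $d$ and $G$. Its contribution to \eqref{eq:flux} is $\E J(\zeta)$, where $\zeta=\sigma_o(Y-k\mu)$ and
\[
J(r)=\int\big[\I\{\lambda(s+r)<y\}-\I\{\lambda(s)\le0\}\big]\,m_o(ds).
\]
The integrand has compact support. Let $\chi_\pm$ be the limits of $\I\{\lambda<y\}$ at $\pm\infty$, and let $\rho$ be the mean mass of $m_o$ per unit length. For $p\in G$, changing variables on a long interval gives
\[
J(r+p)-J(r)=\rho p(\chi_+-\chi_-).
\]
So $J$ is affine on each coset of $G$. The variable $\zeta$ has mean zero and lies in a single coset. We may therefore replace it by any other mean-zero variable $\zeta'$ in that coset.

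If $d=0$, take $\zeta'=0$. Otherwise, let $\zeta'$ take two values, the smallest positive and the largest negative point of the coset. In both cases $|\zeta'|\le d$. By \eqref{eq:lip}, $\lambda(s)\le0$ implies $\lambda(s+\zeta')<y$. Hence
\begin{equation}\label{eq:line}
\E J(\zeta)=\int\I\{\lambda(s)>0\}\Pr\{\lambda(s+\zeta')<y\}\,m_o(ds)\ge0 .
\end{equation}
This proves the first claim.

\emph{Step 5: strict positivity.} Let $(x_n)$ be central, and fix $\epsilon\in(0,y-h)$. The sets $K_{v,v'}=\{t\circ\tau_v\le\epsilon\le t\circ\tau_{v'}\}$ are compact and have $m_n^-$-mass at most $C(1+\|v\|+\|v'\|)$. Lemma \ref{lem:pivot} at $x_n+\epsilon$ gives $\E\,m_n^-(K_{X_n,X_n'})\ge c$. By (F1) and the reverse Fatou lemma, $m^-(K_{v,v'})>0$ for some $v,v'\in\Sigma$. By Lemma \ref{lem:limit},
\[
m\{t\le\epsilon\le t\circ\tau_{v'-v}\}>0 .
\]
Thus, for a set of $o$ with positive $\bar m$-measure, $\supp m_o$ contains a coset of $G$ on which $\lambda$ takes a value at most $\epsilon$ and a value at least $\epsilon$.

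That coset contains points $s,s'$ with $|s-s'|\le d$ and $\lambda(s')\le\epsilon\le\lambda(s)$. When $d=0$, this is the intermediate value theorem. With positive probability $|s+\zeta'-s'|\le d$, and then $\lambda(s+\zeta')\le\epsilon+h<y$. By continuity, the integrand in \eqref{eq:line} is positive in a neighbourhood of $s\in\supp m_o$. These lines contribute positively, so the right side of \eqref{eq:flux} is positive.
\end{proof}

\subsection{Completion of the Proof}

Fix $k\ge1$, $y>h$, $\epsilon>0$, and any sequence $u_n\in[u_0,1-u_0]$. Put $x_n=Q_n(u_n)+\epsilon$. By \eqref{eq:trunc} and Lemma \ref{lem:anti},
\[
u_n-o(n^{-1/2})\le P(L_n\le x_n)\le u_n+o(1),
\]
so $(x_n)$ is central. Proposition \ref{prop:flux} and \eqref{eq:trunc} show that, for large $n$,
\[
P(l_{n+k}\le x_n+k\kappa+y+\epsilon)\ge u_n+cn^{-1/2}-o(n^{-1/2})>u_n .
\]
Hence $Q_{n+k}(u_n)-Q_n(u_n)\le k\kappa+y+2\epsilon$.

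This argument is valid for any choice of quantiles. Interchanging the hypotheses changes the signs of $l_n$ and $\kappa$, and so gives the matching lower bound. Therefore, for every fixed $k$,
\begin{equation}\label{eq:fixedk}
\limsup_{n\to\infty}\ \sup_{u_0\le u\le1-u_0}|Q_{n+k}(u)-Q_n(u)-k\kappa|\le h .
\end{equation}

Finally, take an integer $k_0>h/\epsilon$. Choose $N$ so that the supremum in \eqref{eq:fixedk} is at most $h+\epsilon$ for all $n\ge N$ and $k\le k_0$. Write $n'-n=qk_0+r$ with $1\le r\le k_0$. Summing over $q+1$ steps bounds the left side of \eqref{eq:main} by $(q+1)(h+\epsilon)\le h+2\epsilon(n'-n)$. \qed

\section{Proof of Theorem \ref{thm2}}\label{app:thm2}

Assume that $h_u<\infty$. Any sequence $\omega_n\in\Omega$ has a convergent subsequence, along which $P_{\omega_n}$ is an array. We use this repeatedly to make the results of Appendix \ref{app:thm1} uniform in $\omega$.

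First, Lemma \ref{lem:lln} yields a sequence $\epsilon_n\to0$, with $\epsilon_n\ge n^{-1/4}$, such that
\[
\sup_\omega P_\omega(\|S_n-n\mu_\omega\|>\epsilon_nn)=o(1/n).
\]
Taking $r=n^{-1/2}$ in (D3) gives $|L(n\mu_\omega)-n\kappa(\omega)|\le C\sqrt n$. Hence
\begin{equation}\label{eq:centre}
|L_n-n\kappa(\omega)|\le2\|S_n-n\mu_\omega\|+C\sqrt n .
\end{equation}
In particular, $Q_n^\Psi(u)/n\to\kappa_u$.

Fix $k\ge1$, $y>h_u$ and $\epsilon>0$. Put $x_n=Q_n^\Psi(u)+\epsilon$ and $F_n(\omega)=P_\omega(L_n\le x_n)$, and define
\begin{align*}
\Delta_n(\omega)&=\sqrt n\,\{P_\omega(L_{n+k}<x_n+k\kappa_u+y)-F_n(\omega)\},&z_n(\omega)&=\{x_n-n\kappa(\omega)\}/\sqrt n,\\
\Omega_n&=\{\omega:|z_n(\omega)|\le4\epsilon_n\sqrt n\},&\Omega_n'&=\{\omega:1/3\le F_n(\omega)\le2/3\}.
\end{align*}
By \eqref{eq:centre}, $\Omega_n'\subset\Omega_n$ for large $n$. Every limit point $\omega$ of a sequence $\omega_n\in\Omega_n$ has $\kappa(\omega)=\kappa_u$, and so $h(\omega)\le h_u$. Proposition \ref{prop:flux} therefore gives
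\begin{equation}\label{eq:unif}
\inf_{\Omega_n}\Delta_n\ge-o(1),\qquad\inf_{\Omega_n'}\Delta_n\ge c .
\end{equation}

We next show that, uniformly in $\omega$,
\begin{equation}\label{eq:dom}
|\Delta_n(\omega)|\le\frac{C\,\I\{\omega\in\Omega_n\}}{1+z_n(\omega)^2}+o(n^{-1/2}).
\end{equation}
With $Y=S_{n+k}-S_n$, we have $|\Delta_n(\omega)|\le\sqrt n\,P_\omega(|L_n-x_n|\le C+2\|Y\|)$. Discard the events $\|Y\|>\sqrt n$ and $\|S_n-n\mu_\omega\|>\epsilon_nn$, whose probabilities are uniformly $o(1/n)$. For $\omega\notin\Omega_n$ and large $n$, nothing remains by \eqref{eq:centre}.

For $\omega\in\Omega_n$, condition on $Y$ and cover the window for $L_n$ by $O(1+\|Y\|)$ unit intervals. Lemma \ref{lem:anti} applies with a constant that is uniform over $\Omega_n$, again by taking subsequences. This proves \eqref{eq:dom} when $|z_n|$ is below a fixed large constant. Otherwise, \eqref{eq:centre} forces the centred sum over one half of the sample to have norm at least $|z_n|\sqrt n/8$. By (D3), each of these two events has probability at most $C/z_n^2$. Using them as the event $A$ in Lemma \ref{lem:anti} proves \eqref{eq:dom}.

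By (D4), on $\Omega_n$ the variable $z_n$ has density at most $Cn^{-1/2}$ under $\Psi$. Use \eqref{eq:unif} where $|z_n|\le R$ and \eqref{eq:dom} elsewhere, and then let $R\to\infty$. This gives
\[
\liminf_n\sqrt n\int\Delta_n\,d\Psi\ge c\liminf_n\sqrt n\,\Psi(\Omega_n').
\]

It remains to bound the right side from below. By (D1), $F_n$ is $C\sqrt n$-Lipschitz, because squared Hellinger distance is subadditive over products. Let $\phi_n$ be $F_n$ truncated to $[1/3,2/3]$. Its gradient vanishes almost everywhere outside $\Omega_n'$. It converges almost everywhere to $\frac13+\frac13\I\{\kappa(\omega)<\kappa_u\}$, which takes each of its two values on a set of positive measure. With $\bar\phi_n$ the Lebesgue average of $\phi_n$, the $L^1$ Poincar\'e inequality for convex domains \citep{ad} gives
\[
c\le\int_\Omega|\phi_n-\bar\phi_n|\le C\int_\Omega|\nabla\phi_n|\le C\sqrt n\,\Psi(\Omega_n').
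\]

Under the mixture, the probability of $\{L_{n+k}<x_n+k\kappa_u+y\}$ thus exceeds that of $\{L_n\le x_n\}$ by at least $c/n$. By (D2), the error in \eqref{eq:trunc} is now $o(1/n)$. Hence, for large $n$,
\[
Q^\Psi_{n+k}(u)-Q^\Psi_n(u)\le k\kappa_u+y+2\epsilon .
\]
Interchanging the hypotheses and summing over steps, as in Appendix \ref{app:thm1}, completes the proof. \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

\emph{Part (a).} Take Bernoulli observations with true probability $1/2$, a uniform prior, and $H_1:\theta>\delta$ with $\delta<1/2$. Lemma \ref{lem:concave} applies on the log-odds scale. The log-likelihood ratio between $1/2$ and $\delta$ takes the values $\kappa\pm h/2$, where $h=\log\{(1-\delta)/\delta\}$.

Since $l_n$ increases strictly with the number of successes, $Q_n(u)$ is its value at the largest binomial $u$-quantile $r_n$. We have $r_{n+1}-r_n\in\{0,1\}$ and $r_n=n/2+\Phi^{-1}(u)\sqrt n/2+o(\sqrt n)$. Given $r_n$ successes, the conditional posteriors converge to point masses at $1/2$ and $\delta$. Therefore
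\[
Q_{n+1}(u)-Q_n(u)=\kappa+h(r_{n+1}-r_n-\tfrac12)+o(1).
\]
Both values of $r_{n+1}-r_n$ occur infinitely often. If $u\ne1/2$, then $r_n-n/2$ is unbounded, so $r_{n+2}-r_n\in\{0,2\}$ infinitely often.

\medskip
\emph{A device for (b) and (c).} Let $p_j\to0$ and $n_j=\lfloor\log u/\log(1-p_j)\rfloor-1$, which has order $1/p_j$. Then
\[
(1-p_j)^{n_j}\ge u+up_j,\qquad(1-p_j)^{n_j+3}\le u-up_j .
\]
Suppose that for $n\in\{n_j,n_j+3\}$ there is an event $A$ of probability $(1-p_j)^n$ with the following property. Outside an event of probability $o(p_j)$, we have $l_n\le c_j$ on $A$ and $l_n\ge c_j+D_j$ off $A$, where $D_j\to\infty$. Then $Q_{n_j+3}(u)-Q_{n_j}(u)\ge D_j$ for large $j$, so the increments are unbounded. The same conclusion holds if $-l_n$ has this property with $1-u$ in place of $u$.

\medskip
\emph{Part (b).} Put $b_0=0$ and $b_j=p_j^{-1/2}\log(1/p_j)$. Choose the $p_j$ recursively so that $p_{j+1}\le p_j^3$ and $\log(1/p_j)\ge j(1+b_{j-1})^2$. Let $B=b_j$ with probability $p_j$ for $j\ge1$, and $B=0$ otherwise. Let $W=w_0+U+B$, where $U$ is an independent standard uniform variable and $w_0$ is chosen so that $\E e^{-W}=1$.

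Give equal prior weight to $H_1$, the law $P$ of $W$, and to $H_0$, the law $e^{-w}P(dw)$. Then $l_n=\sum_iW_i$ and $h=0$. Also $\E|W|^q<\infty$ for $q<2$, because $\sum_jp_j^{1-q/2}\log^q(1/p_j)<\infty$.

Let $A$ be the event that no $B_i$ equals $b_j$. For $n$ of order $1/p_j$, some $B_i$ exceeds $b_j$ with probability $O(p_j^2)$. The variables $W_i-B_i\I\{B_i\ge b_j\}$ lie in an interval of length $1+b_{j-1}$. By Hoeffding's inequality, their sum is within $b_j/4$ of its mean except with probability
\[
2\exp\{-b_j^2/[8n(1+b_{j-1})^2]\}\le2p_j^{cj}=o(p_j).
\]
That mean changes by $O(1)$ between the two sample sizes. The device applies with $D_j=b_j/2-O(1)$.

\medskip
\emph{Part (c).} Let $W$ take values in $\{0,1,\dots\}$ with mass function $f_\infty$, where $f_\infty(j)=p_j\le2^{-j-1}$ for $j\ge1$ and the $p_j$ decrease. Define
\[
f_j(j)=e^{-j}p_j,\qquad f_j(w)=(1+\epsilon_j)f_\infty(w)\quad(w\ne j),
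\]
where $\epsilon_j\in(0,2p_j]$ normalizes $f_j$. Take the compact parameter space $\{1,2,\dots,\infty\}$ and $H_0=\{\infty\}$. Give $H_0$ prior probability $1/2$, and give $j$ prior mass proportional to $e^{-j^2}$.

With $f_*=f_\infty$, $X$ is continuous and $\|X\|\le W+1$, so (C1) and (C2) hold. Here $M_1=M_0=\{\infty\}$, so $h=\infty$. If $R_i$ is the likelihood ratio of $f_i$ to $f_\infty$ for the whole sample, then
\[
l_n=\text{constant}+\log\sum_ie^{-i^2}R_i .
\]
We have $\E R_i^{1/2}=\rho_i^n$, where $\rho_i<1$ depends only on $i$ and $p_i$. Choose the $p_j$ recursively so that $je^{j^2}\rho_i^{1/\sqrt{p_j}}\le p_j^2$ for all $i<j$.

Let $n$ have order $1/p_j$. By Markov's inequality, $R_i\le e^{-j^2-j}$ for all $i<j$, except with probability $O(p_j^2)$. For $i>j$, $R_i\le e^{2np_j}=O(1)$. Outside the exceptional event, the terms with $i\ne j$ therefore sum to $O(e^{-j^2-j})$. Finally, $R_j\ge1$ on the event $A$ that no observation equals $j$, and $R_j=O(e^{-j})$ off $A$. The device applies to $-l_n$ with $D_j=j-O(1)$. \qed

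\end{document}
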